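# Sharp uniform central limit theorems for non-stationary β-mixing arrays via comparison with independent samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palm and Nagler proved a uniform central limit theorem (CLT) for weighted empirical processes of non-stationary β-mixing arrays. They assume $\gamma>2$ moments and a polynomial mixing rate of order above $2\gamma(\gamma-1)/(\gamma-2)^2$. We show that the exact requirement is $\sum_m m^{2/(\gamma-2)}\beta(m)<\infty$. The main tool is a comparison theorem: every centered sum of dependent observations is dominated in convex order by an i.i.d. sum with multipliers, whose size is controlled by the β-mixing coefficients up to a universal constant. It yields a non-stationary form of the theorem of Doukhan, Massart and Rio, and a Gaussian approximation for all uniform Donsker classes under summable β-mixing coefficients. We also show that β-mixing cannot be replaced by α-mixing at any subexponential rate, even for stationary data.

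## 1 Introduction

We study the Gaussian approximation of empirical processes whose observations are dependent and need not share a distribution. Given a triangular array $X_{n,1},\dots,X_{n,k_n}$, a function class $\mathcal F$ and weights $w_{n,i}:\mathcal S\to\mathbb R$, consider
$$\mathbb G_n(s,f)=\frac1{\sqrt{k_n}}\sum_{i=1}^{k_n}w_{n,i}(s)\bigl(f(X_{n,i})-\mathbb Ef(X_{n,i})\bigr).\tag{1.1}$$
Its covariance may keep changing with $n$. Palm and Nagler (2025) therefore compare $\mathbb G_n$ with a Gaussian process having the same covariance, and speak of a *relative CLT* when this approximation is valid. Their main result (Theorem 3.7) establishes it under $\gamma>2$ moments, a finite bracketing integral, and β-mixing coefficients of order $m^{-\rho}$ with
$$\rho>2\gamma(\gamma-1)/(\gamma-2)^2.\tag{1.2}$$
We ask which mixing rate is really needed, which classes can be treated, and whether α-mixing would do.

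**Existing approaches.** For stationary β-mixing sequences, Doukhan, Massart and Rio (1995) proved a bracketing CLT in a norm built from the mixing coefficients. Arcones and Yu (1994) treated VC classes, and Rio (1998) treated classes with a finite uniform entropy integral. Pouzo (2024) and Deb and Mukherjee (2024) give maximal inequalities for stationary data that also allow slow mixing.

For non-stationary arrays, the tightness theorem of Palm and Nagler needs only $\rho>\gamma/(\gamma-2)$. Those power rates could thus also be reached by combining it with the univariate CLT of Rio (1997). Scholze and Steland (2024) cover α-mixing arrays under stronger entropy conditions. Seo and Otsu (2018) discuss why the usual bracketing proof does not carry over to α-mixing. Each of these results interweaves the treatment of dependence with a particular measure of the size of the class.

**Contribution 1: Comparison with independent samples.** We remove the dependence first, without reference to any class. For an arbitrary sample $X_1,\dots,X_n$ we construct i.i.d. pairs $(Y_l,\xi_l)$ such that
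$$\mathbb E\sup_{f\in\mathcal F}\Bigl|\sum_{i=1}^n\bigl(f(i,X_i)-\mathbb Ef(i,X_i)\bigr)\Bigr|\le\mathbb E\sup_{f\in\mathcal F}\Bigl|\sum_{l=1}^n\xi_lf(Y_l)\Bigr|$$
for every countable class $\mathcal F$ of integrable functions, with $\mathbb E\xi_l^2\le C\sum_{m\ge0}\beta(m)$ (Theorem 2.1). There is no remainder term and no logarithmic loss. To our knowledge this is new even for stationary sequences.

**Contribution 2: Relative CLTs under the optimal mixing condition.** Theorem 3.1 proves a relative CLT under a Lindeberg condition and either a bracketing condition or a Gaussian condition that involves no entropy. It has the following consequence (Theorem 3.2).

> **Theorem.** *The theorem of Palm and Nagler remains true when (1.2) is replaced by $\sum_m m^{2/(\gamma-2)}\sup_n\beta_n(m)<\infty$ and the weights are measured in the quadratic mean instead of the $\gamma$-th mean.*

**Contribution 3: Sharpness.** The theorem fails for every mixing rate that violates this summability condition (Proposition 4.1). It also fails for a stationary α-mixing sequence with rate $\exp(-m^{0.99})$, or any other subexponential rate (Theorem 4.2).

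**Summary and outline.** Section 2 presents the comparison theorem, Section 3 the relative CLTs, and Section 4 the counterexamples. Section 5 contains applications. All proofs are in the appendices.

## 2 Comparison with independent samples

### 2.1 Background and notation

We use outer expectations $\mathbb E^*$ and weak convergence in $\ell^\infty(T)$ as in van der Vaart and Wellner (2023), abbreviated VW. We write $N$ and $N_{[\,]}$ for covering and bracketing numbers, and $\|\cdot\|_{\mathcal H}$ for the supremum norm over a set $\mathcal H$. The constant in $\lesssim$ is universal unless stated otherwise.

A Gaussian process *corresponds* to $\mathbb G_n$ if it is centered and has the same covariance. Following Palm and Nagler, $\mathbb G_n$ satisfies a *relative CLT* if there are corresponding tight Borel Gaussian processes $N_n$ with two properties:

- Every subsequence of $N_n$ has a further subsequence converging weakly to a tight Borel law.
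- $\mathbb E^*H(\mathbb G_n)-\mathbb EH(N_n)\to0$ for all bounded continuous $H$.

Let $X_1,\dots,X_n$ take values in a Polish space $\mathcal X$. For $m\ge1$, let $\beta(m)\in[0,1]$ be the maximum over $t$ of the total variation distance between the joint law of $(X_i)_{i\le t}$ and $(X_i)_{i\ge t+m}$ and the product of their laws. Put $\beta(0)=1$ and
$$R(u)=\#\{m\ge0:\beta(m)>u\},\qquad0<u<1.$$
Then $R$ is nonincreasing, $1\le R\le n$, and $\int_0^1R=\sum_{m\ge0}\beta(m)$.

Our functions may depend on time, so they are defined on $\mathcal Z=\{1,\dots,n\}\times\mathcal X$. For measurable $h:\mathcal Z\to\mathbb R$, let $Q_{h,i}(u)=\inf\{y\ge0:\mathbb P(|h(i,X_i)|>y)\le u\}$. Set
$$\varphi(y)=\min(y^2,y^3),\qquad\Gamma(r,y)=\varphi(ry)/r=\min(ry^2,r^2y^3),$$
$$\|h\|_\beta^2=\frac1n\sum_{i=1}^n\int_0^1R\,Q_{h,i}^2\,du,\qquad\Lambda(h)=\sum_{i=1}^n\int_0^1\Gamma(R,Q_{h,i})\,du.$$
Under stationarity, $\|\cdot\|_\beta$ is the finite-sample version of the norm of Doukhan, Massart and Rio (1995). The quantity $\Lambda$ is the Lindeberg functional of Rio (1997).

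For integrable random vectors, $U\preceq V$ means that $\mathbb E\Phi(U)\le\mathbb E\Phi(V)$ for all convex $\Phi$. By monotone approximation, it suffices to test Lipschitz convex functions.

### 2.2 The comparison theorem

**Theorem 2.1 (Comparison).** *There is a universal constant $C$ with the following property. For any $X_1,\dots,X_n$ there is a random pair $(Y,\xi)$ in $\mathcal Z\times\mathbb R$, with the same law as $(Y,-\xi)$, such that:*

*(i) If $(Y_l,\xi_l)$ are i.i.d. copies of $(Y,\xi)$, then for every $p$ and every measurable $f:\mathcal Z\to\mathbb R^p$ with all $f(i,X_i)$ integrable,*
$$\sum_{i=1}^n\bigl(f(i,X_i)-\mathbb Ef(i,X_i)\bigr)\preceq\sum_{l=1}^n\xi_lf(Y_l).$$

*(ii) For every measurable $h:\mathcal Z\to\mathbb R$,*
$$\mathbb E[\xi^2h(Y)^2]\le C\|h\|_\beta^2,\qquad n\,\mathbb E\varphi(|\xi h(Y)|)\le C\Lambda(h).$$

*Proof.* Appendix A.

The pair $(Y,\xi)$ does not depend on $f$. Taking $\Phi$ to be the maximum norm and using monotone convergence gives the inequality in the introduction. For intuition, suppose that each value of an i.i.d. sequence is repeated $q$ times. A natural multiplier then equals $\pm q$ with probability $1/q$ and vanishes otherwise. The theorem says that repetition of this kind is essentially the worst form of β-dependence.

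The proof builds the sample from independent variables by merging blocks of growing length. Each merge uses the maximal coupling of Goldstein (1979), which Rio (1998) applied to empirical processes. A convexity lemma then replaces the effect of each merge by an independent Poisson term. Recursions over dyadic scales also underlie the Bernstein inequality of Merlevède, Peligrad and Rio (2009). For Markov chains, independent blocks of random length are provided by regeneration (Levental, 1988); we assume no such structure.

## 3 Relative CLTs for β-mixing arrays

### 3.1 Uniform relative CLT

Let $X_{n,1},\dots,X_{n,k_n}$ be a triangular array in $\mathcal X$ with $k_n\to\infty$. Write $\beta_n$, $R_n$, $\mathcal Z_n$, $\|\cdot\|_{\beta,n}$ and $\Lambda_n$ for the objects attached to its $n$-th row. Let $\mathcal F_n=\{f_{n,t}:t\in T\}$ be a class of measurable functions on $\mathcal Z_n$ with a finite measurable envelope $F_n$. Define
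$$\mathbb G_n(h)=\frac1{\sqrt{k_n}}\sum_{i=1}^{k_n}\bigl(h(i,X_{n,i})-\mathbb Eh(i,X_{n,i})\bigr),$$
and view $t\mapsto\mathbb G_n(f_{n,t})$ as an element of $\ell^\infty(T)$.

For a measure $\mu$, let $\|\cdot\|_\mu$ be the $L_2(\mu)$-norm, and let $W_\mu$ be the centered Gaussian process with covariance $\int gh\,d\mu$. Put
$$\psi(\delta)=\sup_n\sup_\mu\mathbb E\sup\bigl\{|W_\mu(f-g)|:f,g\in\mathcal F_n,\ \|f-g\|_\mu\le\delta\bigr\},$$
where $\mu$ ranges over the finitely supported measures on $\mathcal Z_n$ with $\|F_n\|_\mu\le1$. We use the following conditions.

- **(L)** $\sup_n\|F_n\|_{\beta,n}<\infty$ and $\Lambda_n(F_n/\sqrt{k_n})\to0$.
- **(B)** $\lim_{\delta\to0}\sup_n\int_0^\delta\sqrt{\ln N_{[\,]}(\epsilon,\mathcal F_n,\|\cdot\|_{\beta,n})}\,d\epsilon=0$.
- **(U)** $\psi(2)<\infty$ and $\lim_{\delta\to0}\psi(\delta)=0$. Moreover, each $\mathcal F_n$ is pointwise measurable: every member is a pointwise limit of a sequence from a fixed countable subclass.
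- **(T)** There is a totally bounded semimetric $d_T$ on $T$ with $\lim_{\delta\to0}\limsup_n\sup_{d_T(s,t)<\delta}\|f_{n,s}-f_{n,t}\|_{\beta,n}=0$.

**Theorem 3.1 (Uniform relative CLT).** *Assume (L) and one of (B), (U). Then there are tight Borel Gaussian processes $N_n$ corresponding to $\mathbb G_n$, and*
$$\sup_H\bigl|\mathbb E^*H(\mathbb G_n)-\mathbb EH(N_n)\bigr|\to0,\tag{3.1}$$
*where $H$ ranges over all 1-Lipschitz maps $\ell^\infty(T)\to[-1,1]$. If (T) also holds, then $\mathbb G_n$ satisfies a relative CLT.*

*Proof.* Appendix B.1.

The theorem requires no moments beyond those in (L) and no common bound on the $\beta_n$. For independent observations, (L) and (B) are the usual Lindeberg and $L_2$-bracketing conditions. For a stationary sequence, they follow from the assumptions of Doukhan, Massart and Rio (1995). By Dudley's inequality, (U) holds for pointwise measurable classes that share an integrable uniform entropy bound.

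### 3.2 Weighted uniform relative CLT

We return to the process (1.1). Let $\mathcal F$ be a class of measurable functions on $\mathcal X$ with finite measurable envelope $F$. For functions $g$ on $\mathcal X$ and vectors $v\in\mathbb R^{k_n}$, put
$$\|g\|_{\gamma,\infty}=\sup_n\Bigl(\frac1{k_n}\sum_i\mathbb E|g(X_{n,i})|^\gamma\Bigr)^{1/\gamma},\qquad|v|_n=\Bigl(\frac1{k_n}\sum_iv_i^2\Bigr)^{1/2}.$$
Write $w_n(s)=(w_{n,i}(s))_{i\le k_n}$ and $\mathcal W_n=\{w_n(s):s\in\mathcal S\}$. We assume that the weights are uniformly bounded and satisfy:

- **(W1)** $\lim_{\delta\to0}\sup_n\int_0^\delta\sqrt{\ln N_{[\,]}(\epsilon,\mathcal W_n,|\cdot|_n)}\,d\epsilon=0$.
- **(W2)** There is a totally bounded semimetric $d^w$ on $\mathcal S$ with $\lim_{\delta\to0}\limsup_n\sup_{d^w(s,s')<\delta}|w_n(s)-w_n(s')|_n=0$.

Palm and Nagler impose these conditions with the larger $\gamma$-th mean in place of $|\cdot|_n$.

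**Theorem 3.2 (Weighted relative CLT).** *Let $2<\gamma<\infty$. Assume (W1), (W2) and*

*(i) $\sup_{n,i}\|F(X_{n,i})\|_\gamma<\infty$;*

*(ii) $\sum_{m\ge1}m^{2/(\gamma-2)}\sup_n\beta_n(m)<\infty$;*

*(iii) $\int_0^\infty\sqrt{\ln N_{[\,]}(\epsilon,\mathcal F,\|\cdot\|_{\gamma,\infty})}\,d\epsilon<\infty$.*

*Then the process (1.1) satisfies a relative CLT in $\ell^\infty(\mathcal S\times\mathcal F)$.*

*Proof.* Appendix B.2.

**Example 3.3.** For $\gamma=4$, condition (1.2) asks for $\rho>6$, whereas (ii) allows the rate $m^{-2}(\ln m)^{-1-\epsilon}$. For $\gamma=3$, the critical exponent drops from 12 to 3. The weights $w_{n,i}(s)=1\{i\le sk_n\}$ have bracketing numbers of order $\epsilon^{-2}$, so the same gain applies to the sequential empirical process.

## 4 Sharpness of the mixing assumptions

Condition (ii) cannot be weakened. For the stationary univariate CLT, results of this type are due to Doukhan, Massart and Rio (1994) and Bradley (1997). For arrays, a short construction covers every rate.

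**Proposition 4.1.** *Let $2<\gamma\le\infty$, and let $b:\mathbb N\to[0,1]$ be nonincreasing with $\sum_mm^{2/(\gamma-2)}b(m)=\infty$. There is a real array with $\beta_n\le b$ and $\|X_{n,i}\|_\gamma\le1$ such that $\operatorname{Var}(k_n^{-1/2}\sum_iX_{n,i})\to\infty$. In particular, the relative CLT fails for the class consisting of the identity function.*

*Proof.* Appendix C.1.

The marginals of $\mathbb G_n$ are asymptotically Gaussian under α-mixing alone, so one might hope to weaken the type of mixing. Let $\varrho(m)$ be the maximal correlation between past and future at lag $m$. It dominates the α-mixing coefficient.

**Theorem 4.2.** *Let $a:\mathbb N\to(0,1]$ be nonincreasing with $\ln a(m)=o(m)$. There are a strictly stationary sequence in $\{0,1\}^{\mathbb N}$ with $\varrho\le a$ and a countable, uniformly bounded class $\mathcal F$ such that*
$$\int_0^\infty\sqrt{\ln N(\epsilon,\mathcal F,\|\cdot\|_\infty)}\,d\epsilon<\infty,$$
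*but the unweighted empirical process satisfies $\|\mathbb G_n\|_{\mathcal F}\to\infty$ in probability along a subsequence.*

*Proof.* Appendix C.2.

Entropy in the supremum norm controls both bracketing and uniform entropy. Hence neither our theorems nor the stationary theorems of Doukhan, Massart and Rio (1995) and Rio (1998) extend to α-mixing at subexponential rates. We do not decide the case of geometric α-mixing.

## 5 Applications

Proofs for this section are in Appendix B.3.

### 5.1 Uniform Donsker classes

For a fixed, uniformly bounded class, (U) is the Gaussian property by which Giné and Zinn (1991) characterize the uniform Donsker classes for i.i.d. sampling. Summable β-dependence and non-stationarity do not shrink this family.

**Corollary 5.1.** *Suppose that $\sum_m\sup_n\beta_n(m)<\infty$. Then (3.1) holds for all classes $\mathcal F_n$ that satisfy (U) with a common constant envelope, whatever the laws of the $X_{n,i}$.*

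For example, (3.1) holds for the sequential empirical distribution process of any such array in $\mathbb R^p$, since the sets $\{(i,x):i\le sk_n,\ x\le y\}$ are orthants and form a VC class. Proposition 4.1 with $\gamma=\infty$ shows that summability is needed to keep the variances bounded.

### 5.2 Localized processes

Theorem 3.1 also permits unbounded weights.

**Corollary 5.2.** *Assume (i) and (ii) of Theorem 3.2, and (iii) for the norm $\sup_{n,i}\|g(X_{n,i})\|_\gamma$. Let the weights not depend on $s$, with $\sup_n|w_n|_n<\infty$ and $\max_i|w_{n,i}|=o(\sqrt{k_n})$. Then (1.1) satisfies a relative CLT in $\ell^\infty(\mathcal F)$.*

This covers $w_{n,i}=h_n^{-1/2}K((i/k_n-s_0)/h_n)$ for a bounded kernel $K$ with compact support and any bandwidth with $k_nh_n\to\infty$.

## A Proof of the comparison theorem

Fix $f$ as in Theorem 2.1(i) and write $S=\sum_i(f(i,X_i)-\mathbb Ef(i,X_i))$. None of the couplings or measures constructed below depends on $f$ or $h$.

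### A.1 Preliminaries

We write $\oplus$ for a sum of independent copies. The order $\preceq$ is preserved under $\oplus$, and $\mathbb E[V\mid\mathcal G]\preceq V$ by Jensen's inequality. If $U_\alpha\preceq V_\alpha$ are finitely many centered vectors and $\theta_\alpha>0$ satisfy $\sum\theta_\alpha\le1$, then
$$\sum_\alpha U_\alpha\preceq\bigoplus_\alpha V_\alpha/\theta_\alpha.\tag{A.1}$$
Indeed, $\mathbb E\Phi(\sum U_\alpha)$ is at most a convex combination of $\Phi(0)$ and the numbers $\mathbb E\Phi(V_\alpha/\theta_\alpha)$. Each of these is at most $\mathbb E\Phi(\bigoplus V_\alpha/\theta_\alpha)$.

For a finite measure $\nu$ on $\mathcal Z\times[1,\infty)$, define
$$Z_\nu=\sum_a\varepsilon_ar_af(z_a),\qquad K_h(\nu)=\int\varphi(r|h(z)|)\,d\nu(z,r).$$
Here $(z_a,r_a)$ are the points of a Poisson process with intensity $\nu$, and $\varepsilon_a$ are independent symmetric signs. In all our measures, $r$ is bounded and the $z$-marginal is dominated by a multiple of the sum of the laws of $(i,X_i)$. Thus $Z_\nu$ is integrable and centered.

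The sum $Z_\nu\oplus Z_{\nu'}$ has the law of $Z_{\nu+\nu'}$. For $c\ge1$, the vector $cZ_\nu$ has the law of $Z_{\nu'}$, where $\nu'$ is the image of $\nu$ under $r\mapsto cr$, and $K_h(\nu')\le c^3K_h(\nu)$.

For $c\ge1$ we have
$$c\,\Gamma(r,y)\le\Gamma(cr,y)\le c^2\Gamma(r,y),\qquad c^2\Gamma(r,y)\le\Gamma(r,cy)\le c^3\Gamma(r,y).\tag{A.2}$$
If $X'$ has the law of $X_i$, and $\chi\in[0,1]$ is random with $\mathbb E\chi\le v\le1$, then
$$\mathbb E\bigl[\chi\,\Gamma(r,|h(i,X')|)\bigr]\le\int_0^v\Gamma(r,Q_{h,i})\,du.\tag{A.3}$$
This follows by integrating $\mathbb E[\chi1\{W>y\}]\le\min(v,\mathbb P(W>y))$ over $y$, with $W=\Gamma(r,|h(i,X')|)$.

**Lemma A.1.** *Let $R>0$ and $Q\ge0$ be nonincreasing on $(0,1)$. Replacing either function by its mean, if that is finite, increases $\int_0^1\Gamma(R,Q)$ by a factor of at most 8.*

*Proof.* Let $\bar R$ be the mean of $R$. The function $g=(2R/\bar R)1\{R\ge\bar R/2\}$ is nonincreasing, and $\int g\ge1$. By (A.2), $\Gamma(R,Q)\ge g\,\Gamma(\bar R/2,Q)$. Chebyshev's inequality for similarly ordered functions gives
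$$\int\Gamma(R,Q)\ge\int\Gamma(\bar R/2,Q)\ge\tfrac18\int\Gamma(\bar R,Q).$$
The argument for $Q$ is the same. ∎

### A.2 Decoupling a rare modification

**Lemma A.2.** *Let $(z_a,r_a)$ be a finite random family in $\mathcal Z\times[1,\infty)$ with $\sum_a1/r_a\le1$, and put $\lambda=\sum_ar_a^{-1}\delta_{(z_a,r_a)}$. Let $U$ and $V$ be centered vectors, each of the form $\sum_a\sigma_af(z_a)$ with random $\sigma_a\in\{-1,0,1\}$. Suppose that $U=V$ outside an event $E$. Then*
$$U\preceq V\oplus24Z_\nu,\qquad\text{where }\nu=\mathbb E[\chi\lambda],\quad\chi=\tfrac12\bigl(1_E+\mathbb P(E)\bigr).$$

*Proof.* Let $\Phi$ be convex and Lipschitz, and put $\Psi(y)=\mathbb E\Phi(V+y)$. Subtracting an affine function from $\Phi$ subtracts the same function from $\Psi$ and does not affect the claim. We may therefore assume $\Psi\ge\Psi(0)=0$. Jensen's inequality gives $\Phi\le\Psi$.

Let $V'$ be an independent copy of $V$. For every $y$, convexity yields $0=2\mathbb E\Phi(V')\le\Phi(y)+\mathbb E\Phi(2V'-y)$. Thus $-\Phi(y)\le\mathbb E\Psi(2V'-y)$, and
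$$\begin{aligned}\mathbb E\Phi(U)&=\mathbb E\bigl[1_E(\Phi(U)-\Phi(V))\bigr]\le\mathbb E\bigl[1_E(\Psi(U)+\Psi(2V'-V))\bigr]\\&\le\tfrac13\mathbb E\bigl[1_E(\Psi(3U)+\Psi(-3V))\bigr]+\tfrac23\mathbb P(E)\,\mathbb E\Psi(3V).\end{aligned}$$
Put $\bar\Psi(y)=\frac12(\Psi(y)+\Psi(-y))$. By convexity with the weights $1/r_a$, each of $\Psi(3U)$ and $\Psi(\pm3V)$ is at most $2\int\bar\Psi(3rf(z))\,d\lambda$. Hence
$$\mathbb E\Phi(U)\le\tfrac83\int\bar\Psi(3rf(z))\,d\nu.$$
The mass of $\nu$ is at most 1. Keeping only the event that the Poisson process has exactly one point, we get
$$\mathbb E\Phi(V\oplus24Z_\nu)=\mathbb E\Psi(24Z_\nu)\ge e^{-1}\int\bar\Psi(24rf(z))\,d\nu\ge\tfrac8e\int\bar\Psi(3rf(z))\,d\nu.$$
Since $e<3$, the claim follows. ∎

### A.3 Multiscale coupling

**Proposition A.3.** *If $\sum_{m\ge1}\beta(m)\le2$, there is a finite measure $\nu$ with $S\preceq Z_\nu$ and $K_h(\nu)\lesssim\Lambda(h)$ for all $h$.*

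*Proof.* Monotonicity gives $\beta(2^k)\le2^{1-k}$. Extend the sample to $\mathbb Z$ by constants, and write $X_B=(X_i)_{i\in B}$.

**Merging two blocks.** Let $A$ and $B$ be finite intervals with $\max A+1=\min B=s$. Maximal coupling (Goldstein, 1979; Rio, 2017, Theorem 5.1) provides a copy $X_B^*$ of $X_B$, independent of $X_A$, such that simultaneously for all $m\ge1$,
$$\mathbb P(X_i^*\ne X_i\text{ for some }i\in B\text{ with }i\ge s-1+m)\le\beta(m).\tag{A.4}$$
As the spaces are Polish, there is a measurable map $M_{A,B}$ such that $(X_A,X_B^*,M_{A,B}(X_A,X_B^*,\eta))$ has the law of $(X_A,X_B^*,X_B)$. Here $\eta$ is an independent uniform variable.

**Random blocks.** To each $t\in\mathbb Z$ attach $\omega_t=(X_t^0,\pi_t,\eta_t)$. All these variables are independent, $X_t^0$ has the law of $X_t$, and $\pi_t,\eta_t$ are uniform on $(0,1)$.

For a dyadic interval $D=\{a2^j,\dots,(a+1)2^j-1\}$, let $t_D\in D$ be the site maximizing $\pi_t$. Let $3D$ be the union of $D$ and its two neighbours of the same length. The set $\mathcal C_j=\{t_D:|D|=2^j\}$ cuts $\mathbb Z$ into *$j$-blocks* $[t,t')$, where $t<t'$ are consecutive points of $\mathcal C_j$.

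We have $\mathcal C_j\subset\mathcal C_{j-1}$. Each $D$ of length $2^j\ge2$ contains exactly one point $s_D$ of $\mathcal C_{j-1}\setminus\mathcal C_j$, and $s_D$ is uniform on $D$. Let $B_D$ be the $(j-1)$-block starting at $s_D$. Then $|B_D|<2^j$, and the $j$-block containing $B_D$ lies in $3D$.

Construct $X^j$ from $X^{j-1}$ as follows. In each $j$-block, leave the first $(j-1)$-block unchanged. The remaining ones are of the form $B_D$. Visit them from left to right and set
$$X^j_{B_D}=M_{A,B_D}\bigl(X_A^j,X_{B_D}^{j-1},\eta_{s_D}\bigr),$$
where $A$ is the part of the $j$-block to the left of $s_D$.

By induction, conditionally on $\pi=(\pi_t)$, the restriction of $X^j$ to a $j$-block $B$ has the law of $X_B$. It is a function of $(X^0_t)_{t\in B}$ and $(\eta_t)_{t\in B,\,t>\min B}$, so the three arguments of each merge are conditionally independent. Also, $B_D$, $X^{j-1}_{B_D}$ and $X^j_{B_D}$ are functions of $(\omega_t)_{t\in3D}$.

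Put $S^j=\sum_{i=1}^n(f(i,X_i^j)-\mathbb Ef(i,X_i))$, and fix $J$ with $2^J\ge2n$. With probability at least $1/2$, the set $\{1,\dots,n\}$ lies in one $J$-block. For such $\pi$, the conditional law of $S^J$ is that of $S$, and for every $\pi$ it is centered. Hence $\mathbb E\Phi(S^J)\ge\frac12\mathbb E\Phi(S)+\frac12\Phi(0)\ge\mathbb E\Phi(S/2)$, that is,
$$S\preceq2S^J.\tag{A.5}$$

**Decomposition into forests.** We use the three-lattice device of Lerner and Nazarov (2019). Give $D$ the colour $\min3D\bmod3$. For each length, the triples $3D$ of one colour tile $\mathbb Z$. If $|D|\ge2$, the two halves of $3D$ are the triples of two dyadic intervals of the same colour, which we call the children of $D$.

Fix a colour $c$ and an integer $1\le d\le J$. A *node of rank $k$*, for $0\le k\le J-d$, is a dyadic interval of colour $c$ and length $2^{k+d}$. The nodes form a binary forest. For a node $D$ of rank $k$, define
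$$I_D=\{i\in B_D\cap[1,n]:2^k\le i-s_D+1<2^{k+1}\},$$
$$g_D=\sum_{i\in I_D}\bigl(f(i,X_i^{k+d})-f(i,X_i^{k+d-1})\bigr).$$
Let $E_D$ be the event that $X_i^{k+d}\ne X_i^{k+d-1}$ for some $i\in I_D$, and call $D$ *active* on $E_D$. We record four facts.

1. The vector $g_D$ is centered and vanishes outside $E_D$.
2. The objects $I_D$, $E_D$ and $g_D$ are functions of $(\omega_t)_{t\in3D}$, and $I_D$ depends only on $\pi$.
3. By (A.4), $\mathbb P(E_D\mid\pi)\le\beta(2^k)$.
4. For all $i$ and $k$, we have $\sum_{D\text{ of rank }k}\mathbb P(i\in I_D)\le2^{-d}$. Indeed, $i\in I_D$ confines $s_D$ to a fixed set of $2^k$ sites, and each site of $D$ equals $s_D$ with probability $2^{-k-d}$.

Only finitely many nodes can have $I_D\neq\emptyset$. Let $S_{c,d}$ be the sum of $g_D$ over all nodes. For a fixed $D$ of length $2^j$, the sets $I_D$ obtained for $d=1,\dots,j$ partition $B_D\cap[1,n]$. Therefore
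$$S^J=S^0+\sum_{c=0}^2\sum_{d=1}^JS_{c,d}.\tag{A.6}$$

**Decoupling one forest.** Keep $c$ and $d$ fixed. Write $D'\le D$ if $D'$ is $D$ or a descendant node of $D$, and put $W_D=\sum_{D'\le D}g_{D'}$.

Let $D$ have rank $k$, and let $0\le l\le k$. There are $2^{k-l}$ nodes $D'\le D$ of rank $l$, and their triples are disjoint. Let $N_{D,l}$ be the number of active ones, and set
$$w_{k,l}=\tfrac1{13}\bigl(2^{-l/4}+2^{-(k-l)/4}\bigr),\qquad r_{D,l}=2^{l+1}N_{D,l}/w_{k,l}.$$
Note that $\sum_lw_{k,l}\le1$.

For each active $D'\le D$ of rank $l$ and each $i\in I_{D'}$, take the two points $(i,X_i^{l+d})$ and $(i,X_i^{l+d-1})$, both with $r=r_{D,l}$. There are at most $2^{l+1}N_{D,l}$ points of rank $l$, so $\sum1/r\le1$. Lemma A.2 applies with $U=W_D$, $V=W_D-g_D$ and $E=E_D$. It gives
$$W_D\preceq(W_D-g_D)\oplus24Z_{\nu_D},\qquad\nu_D=\mathbb E[\chi_D\lambda_D].$$
The vector $W_D-g_D$ is zero for rank 0. Otherwise it is the sum of the two vectors $W_{D'}$ of the children, which are independent by fact 2. Different trees are independent as well. Induction over the rank now yields
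$$S_{c,d}\preceq24Z_{\nu_{c,d}},\qquad\nu_{c,d}=\sum_D\nu_D.\tag{A.7}$$

**Bounding $K_h(\nu_{c,d})$.** Put $a_{i,k}=\int_0^{\beta(2^k)}\Gamma(2^k,Q_{h,i})\,du$. If $\beta(2^k)>u$, then $2^k<R(u)$. Hence (A.2) gives
$$\sum_{k\ge0}a_{i,k}\le2\int_0^1\Gamma(R,Q_{h,i})\,du.\tag{A.8}$$
The quantity $K_h(\nu_D)$ is a sum of terms
$$\tau=\mathbb E\bigl[\chi_D\,1_{E_{D'}}\,1\{i\in I_{D'}\}\,\Gamma(r_{D,l},|h(i,X_i^j)|)\bigr],$$
indexed by $l\le k$, nodes $D'\le D$ of rank $l$, indices $i$, and $j\in\{l+d-1,l+d\}$.

Fix one term. Let $N'$ count the active rank-$l$ nodes below $D$ other than $D'$. This is a sum of independent indicators with $\mathbb EN'\le2\cdot2^{k-2l}$, and it is independent of $(\omega_t)_{t\in3D'}$. Since $\mathbb Ee^{N'}\le e^{2\mathbb EN'}$, the event
$$\Omega'=\{N'>4\cdot2^{k-2l}+2^{(k-l)/2}\}$$
has probability at most $\exp(-2^{(k-l)/2})$.

Outside $\Omega'$,
$$N_{D,l}\le4\cdot2^{k-l}\bigl(2^{-l}+2^{-(k-l)/2}\bigr)\lesssim2^{k-l}w_{k,l}^2.$$
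So $r_{D,l}\lesssim2^kw_{k,l}$, and $\Gamma(r_{D,l},y)\lesssim w_{k,l}\Gamma(2^k,y)$ by (A.2). Given $\pi$, the variable $X_i^j$ has the law of $X_i$, and $\mathbb E[\chi_D\mid\pi]\le\beta(2^k)$. By (A.3), applied conditionally on $\pi$, this part of $\tau$ is $\lesssim\mathbb P(i\in I_{D'})\,w_{k,l}\,a_{i,k}$.

On $\Omega'$ we use $\chi_D\le1$ and the crude bound $r_{D,l}\le26\cdot2^l\,2^{5(k-l)/4}$. These give
$$\chi_D\,\Gamma(r_{D,l},y)\lesssim2^{3(k-l)}\Gamma(2^l,y).$$
The remaining factors $1_{E_{D'}}1\{i\in I_{D'}\}\Gamma(2^l,|h(i,X_i^j)|)$ form a function of $(\omega_t)_{t\in3D'}$, which is independent of $\Omega'$. We apply (A.3) conditionally on $\pi$, now with $\chi=1_{E_{D'}}$. Altogether,
$$\tau\lesssim\mathbb P(i\in I_{D'})\Bigl(w_{k,l}\,a_{i,k}+2^{3(k-l)}\exp(-2^{(k-l)/2})\,a_{i,l}\Bigr).$$

Each $D'$ has one ancestor of each higher rank. Sum over $D'$ using fact 4. Then sum the first term over $l$ and the second over $k$. With (A.8), we obtain
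$$K_h(\nu_{c,d})\lesssim2^{-d}\sum_i\sum_ka_{i,k}\lesssim2^{-d}\Lambda(h).\tag{A.9}$$

**Combining the forests.** The summands of $S^0$ are independent. Each is dominated in convex order by $f(i,X_i)-f(i,X_i')$, where $X_i'$ is an independent copy of $X_i$. Apply Lemma A.2 to this difference with $V=0$, $E$ the sure event, and $r=2$ for both points. It gives $S^0\preceq24Z_{\nu_0}$ with
$$K_h(\nu_0)=\sum_i\mathbb E\varphi(2|h(i,X_i)|)\le8\Lambda(h).$$
Now use (A.5)–(A.7) and (A.1), with $\theta_0=1/2$ and $\theta_{c,d}=1/(10d^2)$. After absorbing the scalar factors into the measures, we get $S\preceq Z_\nu$. By (A.9),
$$K_h(\nu)\lesssim\Bigl(1+\sum_dd^62^{-d}\Bigr)\Lambda(h)\lesssim\Lambda(h).\qquad∎$$

### A.4 Proof of Theorem 2.1

**Removing the normalization.** Let $\bar R=\sum_{m\ge0}\beta(m)\ge1$ and $q=\lceil\bar R\rceil$. Group the sample into consecutive blocks of length $q$. Pad the last block with constants, on which $f$ and $h$ are set to zero. The sequence of blocks satisfies $\tilde\beta(m)\le\beta((m-1)q+1)$. Hence
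$$\sum_{m\ge1}\tilde\beta(m)\le1+\bar R/q\le2,\qquad q\tilde R\le2q+R\le5\max(\bar R,R).$$
Apply Proposition A.3 to the blocks and the block sums of $f$, and call the resulting measure $\tilde\nu$.

A Poisson point now consists of a block index $t$, a vector $(x_i)$ and a value $r$. Replace it by $((i,x_i),qr)$, where $i$ is drawn uniformly from block $t$, and discard it if $i>n$. The new points form a Poisson process; call its intensity $\nu$. Averaging over the draws recovers the old sum, so $S\preceq Z_\nu$.

Let $\tilde h_i$ equal $qh(i,x_i)$ on the block containing $i$, and zero on the other blocks. By (A.2) and Lemma A.1,
$$K_h(\nu)=\frac1q\sum_iK_{\tilde h_i}(\tilde\nu)\lesssim\frac1q\sum_i\int_0^1\Gamma(\tilde R,qQ_{h,i})=\sum_i\int_0^1\Gamma(q\tilde R,Q_{h,i})\lesssim\Lambda(h).\tag{A.10}$$
Moreover, $r\ge\bar R$ holds $\nu$-almost everywhere. Taking $h=1$ gives $\int r^2d\nu\lesssim n\bar R$, and therefore $\int r\,d\nu\lesssim n$.

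**Passing to i.i.d. pairs.** The vector $Z_\nu$ is a sum of $n$ independent copies of $Z_{\nu/n}$. In one copy, put $r_+=\sum_ar_a$. Then
$$\mathbb Er_+^2=\frac1n\int r^2d\nu+\Bigl(\frac1n\int r\,d\nu\Bigr)^2\lesssim\bar R^2.$$
Select the point $a$ with probability $r_a/r_+$, and set $Y=z_a$ and $\xi=\varepsilon_ar_+$. If there is no point, set $\xi=0$ and give $Y$ a fixed value. The pair has the required symmetry. Given the points and signs, the mean of $\xi f(Y)$ is $Z_{\nu/n}$. This proves (i).

Mecke's formula for Poisson processes and (A.2) give
$$\begin{aligned}n\,\mathbb E\varphi(|\xi h(Y)|)&=n\,\mathbb E\sum_ar_a\Gamma(r_+,|h(z_a)|)=\int r\,\mathbb E\Gamma(r+r_+,|h(z)|)\,d\nu\\&\le\mathbb E(1+r_+/\bar R)^2\,K_h(\nu).\end{aligned}$$
By (A.10), this is the second bound in (ii). To obtain the first, apply it to $Mh$, divide by $M^2$, and let $M\to\infty$. ∎

## B Proofs for the relative CLTs

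### B.1 Proof of Theorem 3.1

Let $(Y_n,\xi_n)$ be the pair that Theorem 2.1 provides for row $n$, and let $(Y_{n,l},\xi_{n,l})$ be i.i.d. copies. Define
$$\mu_n(A)=\mathbb E[\xi_n^21\{Y_n\in A\}],\qquad\mathcal H_n(\delta)=\{f-g:f,g\in\mathcal F_n,\ \|f-g\|_{\mu_n}<\delta\}.$$
Theorem 2.1 and (L) give
$$\operatorname{Var}\mathbb G_n(h)\le\|h\|_{\mu_n}^2\lesssim\|h\|_{\beta,n}^2,\tag{B.1}$$
$$\mathbb E\bigl[\xi_n^2F_n(Y_n)^2\,1\{|\xi_n|F_n(Y_n)>\eta\sqrt{k_n}\}\bigr]\to0\quad\text{for every }\eta>0.\tag{B.2}$$
Choose $K\ge1$ with $\|F_n\|_{\mu_n}\le K$ for all $n$. The standard Gaussian and Rademacher inequalities used below are in Ledoux and Talagrand (1991, Chapters 3, 4 and 11).

**Gaussian processes.** We claim that
$$\sup_nN(\delta,\mathcal F_n,\|\cdot\|_{\mu_n})<\infty\ \text{ for all }\delta>0,\qquad\lim_{\delta\to0}\sup_n\mathbb E\|W_{\mu_n}\|_{\mathcal H_n(\delta)}=0,\tag{B.3}$$
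where the last expectation is understood as a supremum over finite subsets.

Under (B), this follows from (B.1) and Dudley's inequality. Under (U), consider finitely many members of $\mathcal F_n$ together with $F_n$. By Carathéodory's theorem, their Gram matrix under $\mu_n$ is also their Gram matrix under a finitely supported measure. Rescaling that measure gives $\mathbb E\|W_{\mu_n}\|_{\mathcal H_n(\delta)}\le K\psi(\delta)\le K\psi(2)$ for all $\delta$. Sudakov's minoration then bounds the covering numbers.

By (B.1) and the Sudakov–Fernique inequality, the second part of (B.3) also holds for the Gaussian processes $N_n$ corresponding to $\mathbb G_n$. Each $N_n$ thus has a version with uniformly continuous paths on a totally bounded semimetric space. This version is tight and Borel measurable in $\ell^\infty(T)$.

The next two steps show that
$$\lim_{\delta\to0}\limsup_n\mathbb E^*\|\mathbb G_n\|_{\mathcal H_n(\delta)}=0.\tag{B.4}$$

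**Equicontinuity under (B).** We use Lemma 19.34 of van der Vaart (1998). Consider $k$ i.i.d. observations with law $P$, and a class with envelope $H$, $L_2(P)$-norms below $\delta$, and $L_2(P)$-bracketing numbers $N_{[\,]}(\epsilon)$. The expected supremum of its empirical process is at most a universal constant times
$$\int_0^\delta\sqrt{1+\ln N_{[\,]}(\epsilon)}\,d\epsilon+\sqrt k\,P\bigl[H1\{H>a\sqrt k\}\bigr],\qquad a=\frac{\delta}{\sqrt{1+\ln N_{[\,]}(\delta)}}.\tag{B.5}$$

To avoid measurability assumptions, we first pass to a finite class. Fix $n$ and a small $\delta$. For each $p\ge0$, cover $\mathcal F_n$ by $N_p=N_{[\,]}(2^{-p},\mathcal F_n,\|\cdot\|_{\beta,n})$ brackets with endpoints in $[-F_n,F_n]$. Assign to each $f$ one bracket $[l_p(f),u_p(f)]$ containing it. For an integer $q$, put
$$l(f)=\max_{p\le q}l_p(f),\qquad u(f)=\min_{p\le q}u_p(f).$$
Let $\mathcal F'$ be the class of all these functions. It has at most $2\prod_{p\le q}N_p$ members, and it is covered by the original brackets of every level $p\le q$. Hence, for $2^{-q}\le\epsilon\le1$, its $\epsilon$-bracketing number is at most $N_{[\,]}(\epsilon/2,\mathcal F_n,\|\cdot\|_{\beta,n})$. The range $\epsilon<2^{-q}$ contributes $O(2^{-q}(1+\sum_{p\le q}\sqrt{\ln N_p}))$ to its entropy integral. This tends to zero as $q\to\infty$, by Kronecker's lemma.

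Since $R_n\ge1$, the norm $\|\cdot\|_{\beta,n}$ dominates the averaged $L_1$-norm. Therefore
$$\mathbb G_n(f-g)\le\mathbb G_n\bigl(u(f)-l(g)\bigr)+2^{1-q}\sqrt{k_n}.$$
For large $q$, the condition $\|f-g\|_{\mu_n}<\delta$ implies $\|u(f)-l(g)\|_{\mu_n}<2\delta$.

Apply Theorem 2.1(i) to the finite class of these differences $h$. Then apply (B.5) to the functions $(y,\xi)\mapsto\xi h(y)$, which are centered and have envelope $2|\xi|F_n(y)$. A bracket $[l,u]$ for $h$ gives the bracket $[\xi^+l-\xi^-u,\ \xi^+u-\xi^-l]$, whose $L_2$-size is $\|u-l\|_{\mu_n}$. Letting $q\to\infty$, we find
$$\begin{aligned}\mathbb E^*\|\mathbb G_n\|_{\mathcal H_n(\delta)}\lesssim{}&\int_0^\delta\sqrt{1+\ln N_{[\,]}(\epsilon,\mathcal F_n,\|\cdot\|_{\beta,n})}\,d\epsilon\\&+\frac1{a_\delta}\mathbb E\bigl[\xi_n^2F_n(Y_n)^2\,1\{|\xi_n|F_n(Y_n)>a_\delta\sqrt{k_n}\}\bigr].\end{aligned}$$
Here $a_\delta>0$ can be chosen independently of $n$, by (B). Now (B.2) and (B) give (B.4).

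**Equicontinuity under (U).** By pointwise measurability and dominated convergence, we may take $\mathcal F_n$ countable. Put
$$\hat\mu_n=\frac1{k_n}\sum_l\xi_{n,l}^2\delta_{Y_{n,l}},\qquad\hat K_n=\max(1,\|F_n\|_{\hat\mu_n}),\qquad\Delta_n=\sup_{h\in\mathcal F_n-\mathcal F_n}\bigl|\|h\|_{\hat\mu_n}^2-\|h\|_{\mu_n}^2\bigr|.$$
Then $\mathbb E\hat K_n^2\le1+K^2$. Given the $Y_{n,l}$ and $|\xi_{n,l}|$, the signs of the multipliers are independent and symmetric. Theorem 2.1(i) and the domination of Rademacher averages by Gaussian averages give
$$\mathbb E\|\mathbb G_n\|_{\mathcal H_n(\delta)}\lesssim\mathbb E\|W_{\hat\mu_n}\|_{\mathcal H_n(\delta)}\le\mathbb E\Bigl[\hat K_n\,\psi\bigl(\sqrt{\delta^2+\Delta_n}\bigr)\Bigr].$$
Since $\psi\le\psi(2)$, the Cauchy–Schwarz inequality reduces (B.4) to showing that $\Delta_n\to0$ in probability.

Split the summands of $\Delta_n$ according to whether $|\xi_{n,l}|F_n(Y_{n,l})>\eta\sqrt{k_n}$. The large ones contribute $o(1)$ in expectation, by (B.2). For the others, use symmetrization and the contraction principle for $x\mapsto x^2$ on $[-2\eta,2\eta]$. Their contribution is
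$$\lesssim\eta\,\mathbb E\|W_{\hat\mu_n}\|_{\mathcal F_n-\mathcal F_n}\le\eta\,\psi(2)\,\mathbb E\hat K_n.$$
As $\eta$ is arbitrary, $\mathbb E\Delta_n\to0$.

**Marginals.** We use Corollary 1 of Rio (1997), in the weaker form obtained from $2\alpha\le\beta$. Let $\zeta_{n,i}$ be centered functions of $X_{n,i}$, and let $Q_{n,i}$ be the quantile function of $|\zeta_{n,i}|$. Assume that
$$\operatorname{Var}\sum_i\zeta_{n,i}=1,\qquad\sup_{n,j}\operatorname{Var}\sum_{i\le j}\zeta_{n,i}<\infty,\qquad\sum_i\int_0^1\Gamma(R_n,Q_{n,i})\,du\to0.$$
Then $\sum_i\zeta_{n,i}$ converges weakly to the standard normal law.

Let $h_n$ satisfy $|h_n|\le cF_n$, and suppose that $\operatorname{Var}\mathbb G_n(h_n)\to\sigma^2$ along a subsequence. We claim that $\mathbb G_n(h_n)$ converges weakly to $\mathcal N(0,\sigma^2)$ along it. This is clear for $\sigma=0$.

For $\sigma>0$, apply (B.1) to the functions $h_n1\{i\le j\}$ to bound the variances of the partial sums. The quantile function of $|h_n(i,X_{n,i})-\mathbb Eh_n(i,X_{n,i})|$ is at most $c(Q_{F_n,i}+\int_0^1Q_{F_n,i})$. By (A.2) and Lemma A.1, Rio's Lindeberg sum is at most a constant times $\Lambda_n(F_n/\sqrt{k_n})$, which tends to zero. This proves the claim.

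Now take $M$ indices $t_{n,1},\dots,t_{n,M}\in T$, with $M$ fixed. The covariance matrices of $(\mathbb G_n(f_{n,t_{n,a}}))_{a\le M}$ are bounded. Pass to subsequences along which they converge, and use the Cramér–Wold device. It follows that the bounded Lipschitz distance between this vector and its Gaussian counterpart tends to zero.

**Conclusion.** Fix $\delta>0$. By (B.3), there are maps $p_n:T\to T$ with a bounded number of values such that $\|f_{n,t}-f_{n,p_n(t)}\|_{\mu_n}<\delta$ for all $t$. Composing $\mathbb G_n$ and $N_n$ with $p_n$ changes the difference in (3.1) by at most
$$\mathbb E^*\|\mathbb G_n\|_{\mathcal H_n(\delta)}+\mathbb E\|N_n\|_{\mathcal H_n(\delta)}.$$
For the composed processes, the difference tends to zero uniformly in $H$, by the previous step. Letting $n\to\infty$ and then $\delta\to0$ proves (3.1).

Under (T), the bounds (B.1) and (B.3) make $N_n$ asymptotically $d_T$-equicontinuous with bounded variances. So every subsequence has a further subsequence converging to a tight Borel law (VW, Theorems 1.5.7 and 1.3.9). By (3.1), $\mathbb G_n$ has the same limit along it. This is the relative CLT. ∎

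### B.2 Proof of Theorem 3.2

Put $b=\sup_n\beta_n$, $\kappa=\gamma/(\gamma-2)$ and $R_*(u)=\#\{m\ge0:b(m)>u\}\ge R_n(u)$. By (ii),
$$\int_0^1R_*^\kappa=\sum_{m\ge0}\bigl((m+1)^\kappa-m^\kappa\bigr)b(m)<\infty.$$
Hölder's inequality gives
$$\|h\|_{\beta,n}^2\le\|R_*\|_\kappa\,\frac1{k_n}\sum_i\|h(i,X_{n,i})\|_\gamma^2.\tag{B.6}$$
Let $K\ge1$ bound the weights and all $\|F(X_{n,i})\|_\gamma$. The quantile function $Q$ of $F(X_{n,i})$ satisfies $Q(\eta)\le K\eta^{-1/\gamma}$. Splitting the integral at $\eta$, we get for every $c>0$
$$c^{-2}\int_0^1\Gamma(R_n,cQ)\le K^2\Bigl(\int_0^\eta R_*^\kappa\Bigr)^{1/\kappa}+c\,K^3R_*(\eta)^2\eta^{-3/\gamma}.\tag{B.7}$$
So the left side tends to zero as $c\to0$, uniformly in $n$ and $i$.

We apply Theorem 3.1 with $T=\mathcal S\times\mathcal F$, the functions $(i,x)\mapsto w_{n,i}(s)f(x)$, and $F_n=KF$. Condition (L) follows from (B.6) and (B.7).

If $|w_n(s)-w_n(s')|\le v$ and $|f-f'|\le g$ pointwise, then
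$$|w_{n,i}(s)f-w_{n,i}(s')f'|\le v_iF+Kg.$$
By (B.6) and the inequalities of Minkowski and Jensen, the right side has $\|\cdot\|_{\beta,n}$-norm at most $C'(|v|_n+\|g\|_{\gamma,\infty})$, with $C'$ independent of $n$. Choosing one representative from each pair of brackets gives
$$N_{[\,]}(4C'\epsilon,\mathcal F_n,\|\cdot\|_{\beta,n})\le N_{[\,]}(\epsilon,\mathcal W_n,|\cdot|_n)\,N_{[\,]}(\epsilon,\mathcal F,\|\cdot\|_{\gamma,\infty}).$$
This proves (B). The same estimate proves (T) for $d_T=d^w(s,s')+\|f-f'\|_{\gamma,\infty}$, which is totally bounded by (W2) and (iii). ∎

### B.3 Proofs for the applications

The bounds (B.6) and (B.7) also hold for $\gamma=\infty$ and $\kappa=1$. They give (L) for a constant envelope, and Corollary 5.1 follows from Theorem 3.1.

For Corollary 5.2, take $F_n(i,x)=|w_{n,i}|F(x)$. Condition (L) follows from (B.6), and from (B.7) with $c=|w_{n,i}|/\sqrt{k_n}$. By (B.6), the function $w_{n,i}g(x)$ has $\|\cdot\|_{\beta,n}$-norm at most a constant times $\sup_{n,i}\|g(X_{n,i})\|_\gamma$. This gives (B) and (T). ∎

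## C Proofs for the counterexamples

### C.1 Proof of Proposition 4.1

Let $k_n=2^n$, index the row by $0,\dots,2^n-1$, and put $\kappa=1+2/(\gamma-2)$. Set $p_k=\frac12(b(2^k)-b(2^{k+1}))$ for $0\le k<n$, and $p_n=\frac12b(2^n)$. Summation by parts and Cauchy condensation give
$$A_n:=\sum_{k=0}^n2^{k\kappa}p_k\ge\frac14\sum_{k=0}^n2^{k\kappa}b(2^k)\to\infty.$$
To the dyadic subintervals $D$ of the row attach independent variables $\zeta_D$. If $|D|=2^k$, then $\zeta_D$ takes each of the values $\pm1$ with probability $p_k/2$ and is zero otherwise. Let
$$X_{n,i}=A_n^{-1/\gamma}|D|^{1/(\gamma-2)}\zeta_D$$
for the largest $D\ni i$ with $\zeta_D\ne0$, and let $X_{n,i}=0$ if there is none. Then $\|X_{n,i}\|_\gamma\le1$.

An interval meeting both $\{i\le t\}$ and $\{i\ge t+m\}$ is longer than $m$, and there is at most one such interval of each length. Resampling their variables gives a copy of the future that is independent of the past. It differs from the true future with probability at most $2\sum_{2^k>m}p_k\le b(m)$. Hence $\beta_n\le b$.

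The row sum is a linear combination of the centered, orthogonal variables $\zeta_D1\{\zeta_{D'}=0\text{ for all }D'\supsetneq D\}$. Each indicator has mean at least $1-\sum_kp_k\ge1/2$. Therefore
$$\operatorname{Var}\Bigl(2^{-n/2}\sum_iX_{n,i}\Bigr)\ge\tfrac12A_n^{-2/\gamma}\sum_k2^{k\kappa}p_k=\tfrac12A_n^{1-2/\gamma}\to\infty.$$
The corresponding Gaussian variables have no weakly convergent subsequence. ∎

### C.2 Proof of Theorem 4.2

We use the Csáki–Fischer theorem (Bradley, 2005, Theorem 5.1). If the pairs of σ-fields $(\mathcal A_j,\mathcal B_j)$ are independent of one another, then the maximal correlation between $\bigvee_j\mathcal A_j$ and $\bigvee_j\mathcal B_j$ is the supremum of the maximal correlations of the pairs.

**A scalar process.** Put $\epsilon_l=a(2^l)/8$, $\tau_0=1/4$, $\tau_l=\epsilon_l^2\tau_{l-1}$ and $\lambda_l=2^{-l}\tau_l$. For every $l\ge0$, give each interval of $2^l$ consecutive integers an independent Poisson number of marks with mean $\lambda_l$. Let $\zeta_i=1$ if $i$ lies in a marked interval, and $\zeta_i=0$ otherwise. This process is strictly stationary, and $\mathbb E\zeta_i\le\sum_l\tau_l\le1/2$.

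**Its maximal correlation.** We show that $\varrho(m)\le a(m)$. It suffices to do so when only the levels $l\le J$ are marked. Indeed, the finite-dimensional laws converge as $J\to\infty$, and functions of finitely many coordinates are dense in $L_2$.

The truncated process has the law of the maximum of $2^J$ independent processes, one for each shift of the dyadic grid modulo $2^J$. In each of them, a grid interval of length $2^l\le2^J$ receives a Poisson number of marks with mean $2^{-J}\tau_l$. By the Csáki–Fischer theorem, we need only consider one grid.

Fix $t$, and let $D_l$ be the grid interval of length $2^l$ containing $t$. If $t+m\notin D_J$, then the past and the future are independent. Otherwise, let $L$ be minimal with $t+m\in D_L$, so that $2^L>m$. Let $M_l$ be the indicator that at least one of $D_l,\dots,D_J$ is marked.

The intervals $D_{L-1}$ and $D_l\setminus D_{l-1}$, for $L\le l\le J$, partition $D_J$. Each lies on one side of the midpoint of $D_L$, which separates $t$ from $t+m$. On $D_{L-1}$, the process is a function of $M_{L-1}$ and the marks of its proper subintervals. On $D_l\setminus D_{l-1}$, it is a function of $M_l$ and the marks of the subintervals of that set.

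These groups of marks, and the groups to the left and right of $D_J$, are independent of one another and of $(M_l)_{l\ge L-1}$. By the Csáki–Fischer theorem, it remains to bound the maximal correlation between two disjoint subfamilies of $(M_l)_{L-1\le l\le J}$.

The $M_l$ are indicators of nested events, so every function of a subfamily is affine in its members. Put $\sigma_l=2^{-J}\sum_{k=l}^J\tau_k$. Then $\mathbb P(M_l=0)=e^{-\sigma_l}$, and $\sigma_l\le\epsilon_L^2\sigma_{l-1}$ for $l\ge L$. For $L-1\le l<l'\le J$,
$$\operatorname{Corr}(M_l,M_{l'})^2=\frac{e^{\sigma_{l'}}-1}{e^{\sigma_l}-1}\le\frac{\sigma_{l'}}{\sigma_l}\le\epsilon_L^{2(l'-l)}.$$
The correlation matrix thus differs from the identity by at most $\theta=2\epsilon_L/(1-\epsilon_L)$ in operator norm. The maximal correlation is therefore at most $\theta/(1-\theta)\le4\epsilon_L\le a(m)$.

**The function class.** Let $X_i\in\{0,1\}^{\mathbb N}$ collect the values at time $i$ of countably many independent copies of $\zeta$. A further use of the Csáki–Fischer theorem shows that $(X_i)$ satisfies $\varrho\le a$.

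Put $N_l=\lceil l/\lambda_l\rceil$. The assumption on $a$ gives
$$\ln(1/\lambda_l)=O(l)+2\sum_{k\le l}\ln(1/a(2^k))=o(2^l).$$
So we can choose $1\le l_1<l_2<\cdots$ with $\ln(1+N_{l_j})\le j^{-6}2^{l_j}$. Set $c_j=j2^{-l_j/2}$ and
$$\mathcal F=\{0\}\cup\{x\mapsto c_jx_\iota:j\ge1,\ 1\le\iota\le N_{l_j}\}.$$
This class is countable and uniformly bounded, and $N(\epsilon,\mathcal F,\|\cdot\|_\infty)\le1+\sum_{j:c_j\ge\epsilon}N_{l_j}$. Its entropy integral is at most
$$\sum_jc_j\sqrt{\ln(1+N_{l_j})}\le\sum_jj^{-2}<\infty.$$

Finally, let $n=2^{l_j}$. With probability at least $1-e^{-l_j}$, the interval $\{1,\dots,n\}$ is marked in one of the first $N_{l_j}$ copies. That coordinate then equals 1 throughout the sample, while its mean is at most $1/2$. On this event, $\|\mathbb G_n\|_{\mathcal F}\ge c_j\sqrt n/2=j/2$. ∎
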